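\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ci}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Stability and periodic solutions of contact Hamilton-Jacobi equations on the circle by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_0$ be a stationary solution of a contact Hamilton-Jacobi equation on the circle along which $H_p$ does not vanish, and let $\mu$ be the time average of $H_u$ along its characteristic. Xu, Yan and Zhao proved that $u_0$ is asymptotically stable with exponent $\mu$ if $\mu>0$, and that if $\mu<0$ it is unstable and there are infinitely many time-periodic solutions. We give short proofs of these results from the basic theory of the Cauchy problem, without weak KAM theory or action functions. The stability theorem reduces to the logistic equation, and the periodic solutions are trapped between two explicit barriers.
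\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Assumptions and motivation}

Let $\ci=\R/\Z$. We study the equation
\begin{equation}\label{HJe}\tag{HJ$_e$}
\partial_t w+H(x,\partial_x w,w)=0,\qquad (x,t)\in\ci\times(0,+\infty),
\end{equation}
together with its stationary version
\begin{equation}\label{HJs}\tag{HJ$_s$}
H(x,u'(x),u(x))=0,\qquad x\in\ci .
\end{equation}
Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense \cite{CL}. The Hamiltonian $H=H(x,p,u)$ belongs to $C^\infty(\ci\times\R\times\R)$ and satisfies
\begin{itemize}
\item[\bf(H1)] $H_{pp}>0$ everywhere;
\item[\bf(H2)] $H(x,p,u)/|p|\to+\infty$ as $|p|\to+\infty$, for every $(x,u)$;
\item[\bf(H3)] $|H_u|\leqslant\kappa$ everywhere, for some $\kappa>0$.
\end{itemize}
By convexity and compactness, the limit in (H2) is uniform for $x\in\ci$ and bounded $u$. We fix a solution $u_0$ of \eqref{HJs} such that
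\begin{itemize}
\item[\bf(A)] $H_p(x,u_0'(x),u_0(x))\neq0$ at every point $x$ where $u_0$ is differentiable.
\end{itemize}
Write $T_t^-\varphi(x)$ for the solution of \eqref{HJe} with initial value $\varphi\in C(\ci,\R)$, and put
\[
\Omega_\delta:=\{\varphi\in C(\ci,\R):\ \|\varphi-u_0\|_\infty\leqslant\delta\}.
\]

\begin{definition}
The solution $u_0$ is \textbf{Lyapunov stable} if for each $\epsilon>0$ there is $\delta>0$ with $T_t^-\Omega_\delta\subset\Omega_\epsilon$ for all $t\geqslant0$, and \textbf{Lyapunov unstable} otherwise. It is \textbf{asymptotically stable} if it is Lyapunov stable and, for some $\delta>0$, $T_t^-\varphi\to u_0$ uniformly as $t\to+\infty$ for every $\varphi\in\Omega_\delta$. A time-periodic solution of \eqref{HJe} is \textbf{nontrivial} if it has a least positive period.
\end{definition}

The earlier work closest to this paper can be sorted by the sign of $H_u$.
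\begin{itemize}
\item Case $H_u=0$ or $H_u>0$. Bounded solutions converge to stationary ones \cite{F,WWY2}, so nontrivial periodic solutions do not occur.

\item Case $H_u\leqslant-\delta<0$. Wang, Yan and Zhao \cite{WYZ} found infinitely many periodic solutions on the circle under a condition like (A). They treated Hamiltonians $H(p,u)$ on tori in \cite{WYZ2}. In both papers the solutions are built from long-time limits of implicit action functions.

\item No sign condition. Xu, Yan and Zhao \cite{XYZ} showed that under (A) a single average $\mu$ of $H_u$ takes over the role of the sign. They obtain the smoothness of $u_0$ from the Aubry set, the stability theorem from three families of barriers with exponents different from $\mu$, and the periodic solutions from \cite[Lemmas 2.4, 2.5]{WYZ}. Stability criteria on general compact manifolds, involving Mather measures, were later given by Ruan, Wang and Yan \cite{RWY} and, for nonsmooth Hamiltonians $G(x,p)+W(x,u)$, by Ni and Yan \cite{NY}.
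\end{itemize}
Our purpose is to answer the following question affirmatively.
\begin{center}
\emph{Can the theorems of \cite{XYZ} be proved without the variational theory?}
\end{center}

\subsection{Main results}

Assumption (A) forces $u_0$ to be of class $C^\infty$; the Appendix contains a direct proof. Hence
\[
B(x):=H_p(x,u_0'(x),u_0(x)),\qquad b(x):=H_u(x,u_0'(x),u_0(x))
\]
are smooth, and $B$ has no zero. Define
\begin{equation}\label{eq:mu}
\theta(x):=\int_0^x\frac{dy}{B(y)},\qquad \cT:=|\theta(1)|,\qquad
\mu:=\frac1{\theta(1)}\int_0^1\frac{b(y)}{B(y)}\,dy .
\end{equation}
Thus $\cT$ is the period of the characteristic $\dot x=B(x)$, and $\mu$ is the time average of $b$ along it.

The first result contains \cite[Theorem 1.2]{XYZ}, the stability theorem.

\begin{theorem}\label{thm1}
Assume (H1)-(H3) and (A).
\begin{itemize}
\item[(1)] If $\mu>0$, there are $\delta_0,K>0$ such that
\begin{equation}\label{eq:decay}
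\|T_t^-\varphi-u_0\|_\infty\leqslant Ke^{-\mu t}\|\varphi-u_0\|_\infty,\qquad \forall\varphi\in\Omega_{\delta_0},\ t\geqslant0 .
\end{equation}
In particular, $u_0$ is asymptotically stable and
\[
\limsup_{t\to+\infty}\frac{\ln\|T_t^-\varphi-u_0\|_\infty}{t}\leqslant-\mu,\qquad\forall\varphi\in\Omega_{\delta_0}.
\]
If moreover $\varphi-u_0$ has no zero, the limit exists and equals $-\mu$.
\item[(2)] If $\mu<0$, then $u_0$ is Lyapunov unstable.
\end{itemize}
\end{theorem}

The second result contains the theorem of \cite{XYZ} on periodic solutions. For an integer $n\geqslant1$, let
\[
d_n(x,t):=\dist\Big(\theta(x)-t,\ \frac{\cT}{n}\Z\Big).
\]
This function is well defined for $x\in\ci$ because $\theta(x+1)=\theta(x)\pm\cT$.

\begin{theorem}\label{thm2}
Assume (H1)-(H3), (A) and $\mu<0$. There is $M>0$ such that, for every $n\geqslant1$, equation \eqref{HJe} has a solution $w_n$ with least period $\cT/n$ in time, and
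\begin{equation}\label{eq:pinch}
c_nd_n^2\leqslant w_n-u_0\leqslant Md_n^2
\end{equation}
for some $c_n>0$. In particular, \eqref{HJe} has infinitely many nontrivial time-periodic solutions.
\end{theorem}

\begin{remark}
The translates $w_n(x,t+\sigma)$, $0\leqslant\sigma<\cT/n$, are distinct, so each period $\cT/n$ occurs infinitely often. Since $d_n\leqslant\cT/(2n)$, every $\Omega_\delta$ contains infinitely many of the orbits $w_n$. When $\mu>0$, estimate \eqref{eq:decay} excludes nontrivial periodic solutions starting in $\Omega_{\delta_0}$.
\end{remark}

\begin{remark}
The weight $\rho$ of Section \ref{sec2} is due to \cite{XYZ}. The trigonometric subsolution of Lemma \ref{lem:sub} comes from \cite{WYZ} and, with this weight, from \cite{XYZ}. Monotone iteration of a period map between ordered barriers is a classical method for parabolic equations \cite{He}, and monotonicity along multiples of the period is also used in \cite{WYZ,WYZ2}. The present proof differs from those papers in four places. Logistic barriers reach the exponent $\mu$ itself. The supersolution $u_0+Md_n^2$ bounds the iteration and fixes the least period. Compactness comes from integrating the equation over one period. Finally, the smoothness of $u_0$ is read off from the definition of a viscosity solution.
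\end{remark}

Section \ref{sec2} contains the one expansion on which both theorems rest, and the logistic barriers. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. Examples are given in Section \ref{sec5}, and the regularity of $u_0$ is established in the Appendix.

\section{Construction of subsolutions and supersolutions}\label{sec2}

Set $\cN[w]:=\partial_tw+H(x,\partial_xw,w)$ and
\[
\rho(x):=\exp\int_0^x\frac{\mu-b(y)}{B(y)}\,dy .
\]
By \eqref{eq:mu}, the integrand has mean zero. So $\rho$ is a smooth positive function on $\ci$, and it satisfies $B\rho'+b\rho=\mu\rho$.

\begin{lemma}\label{lem:taylor}
There is $C>|\mu|$ such that every smooth function $g(x,t)$ with $|g|\leqslant1$ and $|g_x|\leqslant1$ satisfies
\begin{equation}\label{eq:taylor}
\Big|\frac{1}{\rho}\,\cN[u_0+\rho g]-(g_t+Bg_x+\mu g)\Big|\leqslant C(g^2+g_x^2).
\end{equation}
\end{lemma}

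\begin{proof}
Expand $H$ in $(p,u)$ at $(x,u_0'(x),u_0(x))$, where it vanishes. The increments $\rho'g+\rho g_x$ and $\rho g$ stay in a fixed compact set, so Taylor's formula gives
\[
\cN[u_0+\rho g]=\rho g_t+B(\rho'g+\rho g_x)+b\rho g+O(g^2+g_x^2)
\]
with a uniform constant. Now use $B\rho'+b\rho=\mu\rho$ and divide by $\rho$.
\end{proof}

We keep this constant $C$ from now on. For $\mu\neq0$, the logistic equations $\dot a=-\mu a\pm Ca^2$ with $a(0)=\epsilon$ have the solutions
\begin{equation}\label{eq:logistic}
a^\pm_\epsilon(t)=\frac{\epsilon e^{-\mu t}}{1\mp C\epsilon(1-e^{-\mu t})/\mu}.
\end{equation}

\begin{lemma}\label{lem:logistic}
\begin{itemize}
\item[(1)] Let $\mu>0$ and $|\epsilon|\leqslant\mu/(2C)$. Then $u_0+\rho a^+_\epsilon$ is a supersolution and $u_0+\rho a^-_\epsilon$ is a subsolution of \eqref{HJe}. Both $a_\epsilon^\pm(t)$ lie between $\frac23\epsilon e^{-\mu t}$ and $2\epsilon e^{-\mu t}$.
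\item[(2)] Let $\mu<0$ and $0<\epsilon\leqslant|\mu|/C$. Then $u_0+\rho a^-_\epsilon$ is a subsolution of \eqref{HJe}, and $a^-_\epsilon(t)\to|\mu|/C$ as $t\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (1) the denominator in \eqref{eq:logistic} lies in $[\frac12,\frac32]$. In case (2), $a_\epsilon^-$ stays in $[\epsilon,|\mu|/C]$ and tends to $|\mu|/C$. In both cases the functions concerned are bounded in absolute value by $|\mu|/C<1$. Taking $g=a^\pm_\epsilon(t)$ in \eqref{eq:taylor} gives $\pm\cN[u_0+\rho a^\pm_\epsilon]\geqslant0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We recall the standard facts about the Cauchy problem. See \cite[Section 4]{WWY1} for (1), and \cite{L,IWWY} for (2).

\begin{proposition}\label{prop:cauchy}
Assume (H1)-(H3).
\begin{itemize}
\item[(1)] For each $\varphi\in C(\ci,\R)$, equation \eqref{HJe} has a unique solution $T_t^-\varphi(x)$ that is continuous on $\ci\times[0,+\infty)$ and equals $\varphi$ at $t=0$. It is locally Lipschitz on $\ci\times(0,+\infty)$. The operators $T_t^-$ form a semigroup, and $\|T_t^-\varphi-T_t^-\psi\|_\infty\leqslant e^{\kappa t}\|\varphi-\psi\|_\infty$.
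\item[(2)] (Comparison.) Let $v,w\in C(\ci\times[0,+\infty),\R)$ be a subsolution and a supersolution of \eqref{HJe}. If $v(\cdot,0)\leqslant w(\cdot,0)$, then $v\leqslant w$.
\end{itemize}
\end{proposition}

In particular, $T_t^-$ preserves order, and $(t,\varphi)\mapsto T_t^-\varphi$ is continuous with values in $C(\ci,\R)$. Below we write $m:=\min\rho>0$.

\subsection{Proof of Theorem \ref{thm1} (1)}

Let $\delta_0:=m\mu/(2C)$ and $\varphi\in\Omega_{\delta_0}$. With $\epsilon:=\|\varphi-u_0\|_\infty/m$ we have $|\varphi-u_0|\leqslant\epsilon\rho$. Comparison and Lemma \ref{lem:logistic} (1) yield
\[
-2\epsilon\rho e^{-\mu t}\leqslant\rho a^-_{-\epsilon}(t)\leqslant T_t^-\varphi-u_0\leqslant\rho a^+_{\epsilon}(t)\leqslant2\epsilon\rho e^{-\mu t}.
\]
This is \eqref{eq:decay} with $K=2\|\rho\|_\infty/m$.

If $\varphi-u_0$ has no zero, choose $\eta\in(0,\mu/(2C)]$ with $|\varphi-u_0|\geqslant\eta\rho$. According to the sign of $\varphi-u_0$, comparison gives
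\[
T_t^-\varphi-u_0\geqslant\rho a^-_\eta(t)\qquad\text{or}\qquad T_t^-\varphi-u_0\leqslant\rho a^+_{-\eta}(t).
\]
Either way $\|T_t^-\varphi-u_0\|_\infty\geqslant\frac23m\eta e^{-\mu t}$, so the exponent is exactly $-\mu$. \qed

\subsection{Proof of Theorem \ref{thm1} (2)}

For every $\epsilon\in(0,|\mu|/C]$, comparison and Lemma \ref{lem:logistic} (2) give
\[
T_t^-(u_0+\epsilon\rho)-u_0\geqslant m\,a^-_\epsilon(t)\longrightarrow m|\mu|/C\qquad(t\to+\infty).
\]
The limit is positive and independent of $\epsilon$, so $u_0$ is Lyapunov unstable. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Assume $\mu<0$, fix $n\geqslant1$, and put $\tau:=\cT/n$. We construct two $\tau$-periodic barriers that touch $u_0$ on the same set, and then find a periodic solution between them.

\begin{lemma}\label{lem:sub}
For all small $\epsilon>0$, the function
\[
\underline w(x,t):=u_0(x)+\epsilon\rho(x)\sin^2\frac{\pi(\theta(x)-t)}{\tau}
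\]
is a subsolution of \eqref{HJe}.
\end{lemma}

\begin{proof}
Write $\underline w=u_0+\rho g$ and $\Lambda:=\big(2\pi/(\tau\min|B|)\big)^2$. Since $B\theta'=1$, we have
\[
g_t+Bg_x=0,\qquad 0\leqslant g\leqslant\epsilon,\qquad g_x^2\leqslant\Lambda\epsilon g .
\]
For small $\epsilon$, Lemma \ref{lem:taylor} therefore gives $\cN[\underline w]\leqslant\rho g\,\big(\mu+C(1+\Lambda)\epsilon\big)\leqslant0$.
\end{proof}

\begin{lemma}\label{lem:super}
There is $M>0$, independent of $n$, such that $\overline w:=u_0+Md_n^2$ is a supersolution of \eqref{HJe}.
\end{lemma}

\begin{proof}
Let $\beta:=\max|B|$ and $Q(x,p):=H(x,u_0'(x)+p,u_0(x))-B(x)p$. By superlinearity there is $P>0$ such that $Q\geqslant\kappa\beta\cT|p|/4$ for $|p|\geqslant P$. Since $Q=Q_p=0$ at $p=0$ and $Q_{pp}>0$, there is $c>0$ such that $Q\geqslant cp^2$ for $|p|\leqslant P$. Set $M:=\kappa\beta^2/(4c)$.

On $\R\times[0,+\infty)$, $\overline w$ is the minimum over $j\in\Z$ of the smooth functions
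\[
W_j:=u_0+Ms^2,\qquad s:=\theta(x)-t-j\tau .
\]
A test function touching $\overline w$ from below at a point also touches from below a $W_j$ that attains the minimum there, and so has the same derivatives as $W_j$. At such a point $|s|\leqslant\tau/2\leqslant\cT/2$. Thus it suffices to check that $\cN[W_j]\geqslant0$ where $|s|\leqslant\cT/2$.

With $p:=2Ms/B$ we have $\partial_xW_j=u_0'+p$ and $\partial_tW_j=-Bp$. Hence, by (H3),
\[
\cN[W_j]\geqslant Q(x,p)-\kappa Ms^2 .
\]
The last term can be bounded in two ways:
\[
\kappa Ms^2=\frac{\kappa B^2p^2}{4M}\leqslant cp^2,\qquad
\kappa Ms^2=\frac{\kappa|s|\,|Bp|}{2}\leqslant\frac{\kappa\beta\cT|p|}{4}.
\]
Use the first bound if $|p|\leqslant P$ and the second otherwise.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $\underline w\leqslant\overline w$ be a subsolution and a supersolution of \eqref{HJe}, both continuous and $\tau$-periodic in $t$. Then \eqref{HJe} has a $\tau$-periodic solution between them.
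\end{lemma}

\begin{proof}
Let $\varphi_0:=\underline w(\cdot,0)$, $w(\cdot,t):=T_t^-\varphi_0$ and $\varphi_k:=w(\cdot,k\tau)$. By comparison, $\underline w\leqslant w\leqslant\overline w$. So $w$ is bounded and $\varphi_1\geqslant\underline w(\cdot,\tau)=\varphi_0$. Applying $T_\tau^-$ repeatedly shows that the sequence $\varphi_k$ is nondecreasing. We prove that it converges uniformly.

Being locally Lipschitz, $w$ satisfies \eqref{HJe} almost everywhere. Integration gives, for $k\geqslant1$,
\[
\int_{k\tau}^{(k+1)\tau}\!\!\int_\ci H(x,\partial_xw,w)\,dx\,dt=\int_\ci(\varphi_k-\varphi_{k+1})\,dx\leqslant0 .
\]
Hence there is $t_k\in[k\tau,(k+1)\tau]$ such that $f_k:=w(\cdot,t_k)$ satisfies
\[
\int_\ci H(x,f_k',f_k)\,dx\leqslant0 .
\]
For each $R\geqslant0$, superlinearity provides $K_R\geqslant0$ with $R|p|\leqslant H(x,p,u)+K_R$ whenever $|u|\leqslant\sup|w|$. In particular $H(x,f_k',f_k)+K_0\geqslant0$. For every arc $I\subset\ci$ we obtain
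\[
R\int_I|f_k'|\,dx\leqslant\int_\ci\big(H(x,f_k',f_k)+K_0\big)\,dx+K_R|I|\leqslant K_0+K_R|I| .
\]
Taking first $R$ large and then $|I|$ small, we see that the $f_k$ are equicontinuous.

By the Arzel\`a-Ascoli theorem, along a subsequence $f_k\to f$ uniformly and $r_k:=(k+1)\tau-t_k\to r\in[0,\tau]$. Along this subsequence,
\[
\varphi_{k+1}=T^-_{r_k}f_k\longrightarrow T_r^-f=:\varphi\qquad\text{uniformly}.
\]
By monotonicity the whole sequence $\varphi_k$ converges uniformly to $\varphi$, and so $T_\tau^-\varphi=\varphi$. Since $\underline w(\cdot,0)\leqslant\varphi\leqslant\overline w(\cdot,0)$, comparison shows that $T_t^-\varphi$ is the required solution.
\end{proof}

We can now finish the proof of Theorem \ref{thm2}. Since $0\leqslant d_n\leqslant\tau/2$,
\[
\frac{4d_n^2}{\tau^2}\leqslant\sin^2\frac{\pi(\theta(x)-t)}{\tau}\leqslant\frac{\pi^2d_n^2}{\tau^2}.
\]
So the barriers of Lemmas \ref{lem:sub} and \ref{lem:super} satisfy $\underline w\leqslant\overline w$ for small $\epsilon$. Lemma \ref{lem:iterate} gives a $\tau$-periodic solution $w_n$ satisfying \eqref{eq:pinch} with $c_n=4\epsilon m/\tau^2$. By \eqref{eq:pinch}, $w_n(0,t)=u_0(0)$ if and only if $t\in\tau\Z$. Therefore the least period of $w_n$ is $\tau=\cT/n$. \qed

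\section{Examples}\label{sec5}

Take $H(x,p,u)=p^2+p+h(u)$, where $h$ is smooth and $h'$ is bounded. Each zero $u_0$ of $h$ is a constant solution satisfying (A), with $B=\rho=1$, $\cT=1$ and $\mu=h'(u_0)$.

\begin{example}
Let $h(u)=-\lambda u$ with $\lambda>0$, and $u_0=0$. In Lemma \ref{lem:super} we may take $\kappa=\lambda$ and $\beta=c=1$, which gives
\[
\overline w(x,t)=\frac\lambda4\,\dist\Big(x-t,\frac1n\Z\Big)^2 .
\]
Here each $W_j$ is a classical solution. As $H$ is convex in $p$, their minimum $\overline w$ is itself a periodic solution. This model explains the form of the supersolution.
\end{example}

\begin{example}
In \cite{XYZ} it is left undecided whether nontrivial periodic solutions exist near $u_0$ when $\mu=0$. Both possibilities occur. If $h\equiv0$, then
\[
T_t^-\varphi(x)=\min_{y\in\R}\Big\{\varphi(y)+\frac{(x-y-t)^2}{4t}\Big\}\longrightarrow\min\varphi\qquad(t\to+\infty),
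\]
so there are none. If $h(u)=e^{-1/u^2}\sin(1/u)$ and $h(0)=0$, then $u_0=0$ again has $\mu=0$. Now $h$ vanishes with negative derivative at each point $1/(2\pi j)$, $j\geqslant1$. Theorem \ref{thm2}, applied at these points, yields nontrivial periodic solutions in every neighbourhood of $u_0=0$.
\end{example}

\section{Appendix}

The following regularity statement was obtained from weak KAM theory in \cite{WYZ,XYZ}. The proof below does not use the preceding sections.

\begin{lemma}
Assume (H1)-(H3) and (A). Then $u_0\in C^\infty(\ci,\R)$.
\end{lemma}

\begin{proof}
As usual for a coercive Hamiltonian, $u_0$ is Lipschitz and satisfies \eqref{HJs} at its points of differentiability. Put $F(x,p):=H(x,p,u_0(x))$. Then $\min_pF(x,p)\leqslant0$ for almost every $x$, hence for all $x$. Let $q(x)$ be the minimizer of $F(x,\cdot)$, and let $p_-(x)\leqslant q(x)\leqslant p_+(x)$ be its zeros. These three functions are continuous, by strict convexity and coercivity, and $u_0'\in\{p_-,p_+\}$ almost everywhere.

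Suppose $F(x_0,q(x_0))=0$. Then $p_\pm(x)\to q(x_0)$ as $x\to x_0$, so $u_0$ is differentiable at $x_0$ with derivative $q(x_0)$. This contradicts (A). Hence $F(x,q(x))<0$ and $p_-<q<p_+$ everywhere.

By the supersolution test, it follows that
\[
f(x):=u_0(x)-\int_0^xq(y)\,dy
\]
has no local minimum on $\R$. Moreover, $f(x+1)-f(x)$ is a constant. If this constant is nonnegative, then $f$ is nondecreasing. Indeed, if $x<y$ and $f(x)>f(y)$, take an integer $N>y-x$. Then $f(x+N)\geqslant f(x)>f(y)$, so $f$ has an interior minimum on $[x,x+N]$, which is impossible. Symmetrically, $f$ is nonincreasing if the constant is negative.

Consequently $u_0'=p_+$ almost everywhere or $u_0'=p_-$ almost everywhere, and $u_0\in C^1$. By (A) and the implicit function theorem, $u_0$ locally solves an equation $u_0'=G(x,u_0)$ with $G$ smooth. Thus $u_0\in C^\infty$.
\end{proof}

\end{document}
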